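\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Large deviations for non-additive potentials]
{A short proof of large deviation bounds for non-additive potentials}
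\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation bounds of Varandas and Zhao for
asymptotically additive and sub-additive potentials. The lower bounds come from
one counting estimate for random pseudo-orbits, which needs neither the
Shannon--McMillan--Breiman theorem nor the ergodic decomposition. The bound over
non-ergodic measures is proved under a support condition that is implicit in the
original argument. An example shows that it is false without that condition.
\end{abstract}

\maketitle

\section{Introduction}

Large deviations theory measures how unlikely it is for a time average to be far
from its typical value. Let $f$ be a continuous map of a compact metric space and
let $m$ be a reference probability. Young~\cite{You90} showed that the decay rate
of $m\{\sum_{j<n}u\circ f^j>cn\}$ is governed by two competing quantities: the
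entropy of invariant measures, and the decay of the $m$-measure of dynamical
balls. Varandas and Zhao~\cite[Theorems A and B]{VZ} extended these bounds to
non-additive sequences, such as those which define Lyapunov exponents, and to
orbits that are traced with mistakes. Our purpose is to give a simpler proof of
their two theorems.

The proofs of the lower bound known to us have two stages. First, for an ergodic
measure, many separated typical orbits are produced from the entropy formulas of
Katok or Brin--Katok, or from related estimates. Second, a general invariant
measure is approximated by a finite combination of ergodic ones, and their
typical orbits are glued together. The gluing is done either directly
\cite{You90,Va12,VZ,LZZ26}, or in order to prove that ergodic measures are
entropy dense \cite{EKW94,PS05,CJPS}. For weak Gibbs measures, the shortest
existing route we know is to reduce to additive potentials by a theorem of
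Cuneo~\cite{Cu20} and then apply Pfister and Sullivan~\cite{PS18}, who in turn
quote \cite{PS05}. That route removes the non-additivity but keeps both stages.

We do not need either stage. Given an invariant measure $\nu$, ergodic or not, we
concatenate orbit segments of a fixed length whose starting points are
independent with law $\nu$. The resulting pseudo-orbit has the averages of $\nu$,
by the law of large numbers. It has at least the entropy of $\nu$, because entropy
is an infimum. One count (Proposition~\ref{prop:count}) turns these two facts into
a lower bound, and it applies equally to a true orbit of an ergodic measure. We
measure closeness in the mean, so that mistakes and specification gaps need no
separate treatment. For the upper bound we condition $m$ on the deviation set. No
separated or spanning set occurs in either argument.

The individual devices have earlier sources. Independent blocks are a classical
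way to approximate a stationary random field by ergodic ones, see F\"ollmer and
Orey~\cite{FO88}. Counting names in Hamming balls comes from Katok~\cite{Ka80}.
For entropy in mean metrics see \cite{LT18,VV17}, and for tracing in the mean see
\cite{KLO16}. Conditioning on the rare event is an idea of
Csisz\'ar~\cite{Cs84}, and Lemma~\ref{lem:average} is the averaging argument of
Misiurewicz~\cite{Mi76}. What we add is the observation that the count can be
applied directly to the random pseudo-orbit.

Read literally, the statements in the arXiv text of \cite{VZ} are not all true,
and we depart from them in three respects.
\begin{itemize}
\item The lower bound over non-ergodic measures requires the tracing orbits to
start in the closure of the set where the estimate on $m$ is assumed. This is
automatic if $m$ has full support. The proof in \cite{VZ} uses it tacitly, since
it applies that estimate at the tracing points.
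\item Almost specification is required at every scale, as in \cite{Th12} and in
the proof in \cite{VZ}. The printed definition asks for only one scale.
\item We take $f$ continuous. The upper bound can fail for the piecewise
continuous maps that \cite{VZ} also mentions.
\end{itemize}
Each of these points is justified by a counterexample. Otherwise we prove both
theorems in full, and some of their hypotheses turn out to be unnecessary.

Section~\ref{s:prelim} fixes the definitions and Section~\ref{s:statements}
states the results. The counterexamples are in Section~\ref{s:examples} and the
proofs in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

Let $f$ be a continuous map of a compact metric space $(M,d)$ and let $m$ be a
Borel probability on $M$, not necessarily invariant. We write $\cM_f$ for the
invariant probabilities, $\cE_f$ for the ergodic ones,
$S_nu=\sum_{j<n}u\circ f^j$, and $\|\cdot\|$ for the supremum norm. By convention
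$\sup\emptyset=\log0=-\infty$.

For a finite Borel partition $\cQ$, let $\cQ(x)$ be the atom containing $x$ and
let $\cQ^{(n)}=\bigvee_{j<n}f^{-j}\cQ$. The entropy $H_\sigma(\cQ)$ is concave in
$\sigma$ and sub-additive in $\cQ$. For $\nu\in\cM_f$,
\begin{equation}\label{eq:entropy}
h_\nu(f,\cQ)=\lim_n\tfrac1nH_\nu(\cQ^{(n)})=\inf_n\tfrac1nH_\nu(\cQ^{(n)}),
\qquad h_\nu(f)=\sup_\cQ h_\nu(f,\cQ).
\end{equation}
We refer to \cite{Wa82} for these facts.

\subsection{Specification properties}

A \emph{mistake function} is a function $g(n,\vep)$ with values in
$\{0,1,2,\dots\}$ which, for each $\vep>0$, is non-decreasing in $n$ and satisfies
$g(n,\vep)/n\to0$. The \emph{mistake dynamical ball} is
\[
B_n(g;x,\vep)=\bigl\{y:\ \#\{0\le j<n: d(f^jx,f^jy)\ge\vep\}\le g(n,\vep)\bigr\}.
\]
It contains the usual dynamical ball $B_n(x,\vep)$, which is the case $g\equiv0$.
The \emph{tube} around a sequence $z=(z_0,z_1,\dots)$ in $M$ is the open set
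\[
T_n(z,\vep)=\Bigl\{y:\ \frac1n\sum_{j<n}d(f^jy,z_j)<\vep\Bigr\}.
\]
Once $n$ is so large that $g(n,\vep)\diam M<\vep n$, we have
\begin{equation}\label{eq:balltube}
B_n(g;x,\vep)\subset T_n\bigl((f^jx)_{j\ge0},2\vep\bigr)\quad\text{for all }x\in M.
\end{equation}

\begin{definition}
Let $S\subset M$. The map $f$ has \emph{specification on $S$} if for each
$\vep>0$ there is $N(\vep)\ge1$ with the following property. Given
$x_1,\dots,x_k\in S$ and integers $n_i\ge1$, $p_i\ge N(\vep)$, some $y\in S$
satisfies $d(f^{t_i+j}y,f^jx_i)\le\vep$ for all $i$ and $0\le j\le n_i$, where
$t_i=\sum_{s<i}(n_s+p_s)$.

The map $f$ has \emph{$g$-almost specification on $S$} if for each $\vep>0$ there
is $N(g,\vep)$ with the following property. Given $x_1,\dots,x_k\in S$ and
integers $n_i\ge N(g,\vep)$, some $y\in S$ satisfies
$f^{n_1+\dots+n_{i-1}}y\in B_{n_i}(g;x_i,\vep)$ for all $i$.
\end{definition}

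For $S=M$ these are the usual notions. Specification on $S$ implies $g$-almost
specification on $S$ with $g(n,\vep)=N(\vep/2)$: use the last $N(\vep/2)$ steps of
each segment as the gap.

\subsection{Non-additive potentials}

A sequence $\Phi=\{\varphi_n\}\subset C(M)$ is \emph{sub-additive} if
$\varphi_{n+k}\le\varphi_n+\varphi_k\circ f^n$ for all $n,k$. It is \emph{almost
additive} if $\|\varphi_{n+k}-\varphi_n-\varphi_k\circ f^n\|\le C$ for some $C$
and all $n,k$. It is \emph{asymptotically additive}, written $\Phi\in\cA$, if for
each $\gamma>0$ there is $u\in C(M)$ such that
\begin{equation}\label{eq:approx}
\|\varphi_n-S_nu\|\le\gamma n\quad\text{for all large }n.
\end{equation}
Since Lipschitz functions are dense in $C(M)$, we may take $u$ Lipschitz.

For $\nu\in\cM_f$ put $\cF_*(\nu,\Phi)=\lim_n\frac1n\int\varphi_n\,d\nu$. If
$\Phi\in\cA$, integrating \eqref{eq:approx} shows that the limit exists and that
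\begin{equation}\label{eq:approxF}
\Bigl|\cF_*(\nu,\Phi)-\int u\,d\nu\Bigr|\le\gamma .
\end{equation}
If $\Phi$ is sub-additive, the limit is an infimum. If in addition $\nu$ is
ergodic, Kingman's theorem \cite[Theorem 10.1]{Wa82} states that
$\varphi_n/n\to\cF_*(\nu,\Phi)$ at $\nu$-almost every point.

\subsection{Pressure and weak Gibbs measures}

The pressure of $\Psi=\{\psi_n\}$ is
\[
P(f,\Psi)=\lim_{\vep\to0}\limsup_n\frac1n\log\sup_E\sum_{x\in E}e^{\psi_n(x)},
\]
where $E$ ranges over the $(n,\vep)$-separated sets. The classical variational
principle \cite[Theorem 9.10]{Wa82} gives
$h_\nu(f)+\int u\,d\nu\le P(f,\{S_nu\})$ for $u\in C(M)$ and $\nu\in\cM_f$. By
\eqref{eq:approx} and \eqref{eq:approxF} it follows that
\begin{equation}\label{eq:vp}
h_\nu(f)+\cF_*(\nu,\Psi)\le P(f,\Psi)\qquad(\Psi\in\cA,\ \nu\in\cM_f).
\end{equation}
This inequality and Kingman's theorem are used only in the sub-additive case of
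Theorem~\ref{thm:B}.

\begin{definition}
Let $K\in\R$ and $\Psi\in\cA$. We write $\Psi\in\cV_K^+(g)$ if there are a Borel
set $\Upsilon$ with $m(\Upsilon)=1$ and $\vep_0>0$ such that, for each
$0<\vep<\vep_0$, there are constants $C_n>0$ with $\frac1n\log C_n\to0$ and
\[
m(B_n(g;x,\vep))\le C_ne^{-nK+\psi_n(x)}\qquad(x\in\Upsilon,\ n\ge1).
\]
The class $\cV_K^-(g)$ is defined by the reverse inequality. For $g\equiv0$ we
write $\cV_K^\pm$. We call $m$ a \emph{weak Gibbs measure for $\Psi$ on
$\Upsilon$} if both inequalities hold on $\Upsilon$ with $g\equiv0$ and
$K=P(f,\Psi)$, each with its own constants $C_n$.
\end{definition}

Note that $\cV_K^-\subset\cV_K^-(g)$ for every $g$.

\section{Statement of the results}\label{s:statements}

We begin with the estimate behind the lower bounds. Given $\nu\in\cM_f$, a
\emph{$\nu$-sample} is a random sequence $X=(X_j)_{j\ge0}$ in $M$ of one of two
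kinds.
\begin{itemize}
\item[(S1)] The measure $\nu$ is ergodic, $x_0$ has law $\nu$, and $X_j=f^jx_0$.
\item[(S2)] An integer $\ell\ge1$ is fixed, $x_0,x_1,\dots$ are independent with
law $\nu$, and $X_{i\ell+j}=f^jx_i$ for $i\ge0$ and $0\le j<\ell$.
\end{itemize}

\begin{mainproposition}\label{prop:count}
Let $\nu\in\cM_f$ and $h<h_\nu(f)$. Every sufficiently small $\vep>0$ has the
following property. If $X$ is any $\nu$-sample, $U_n$ are Borel sets, $a\in\R$,
and almost surely
\[
m\bigl(U_n\cap T_n(X,\vep)\bigr)\ge e^{an}\quad\text{for all large }n,
\]
then $\liminf_n\frac1n\log m(U_n)\ge a+h$.
\end{mainproposition}

The scale $\vep$ does not depend on the block length $\ell$. This will allow us to
choose $\ell$ afterwards.

\subsubsection*{Large deviation bounds}

For $E\subset\R$, let $\overline R_m(\Phi,E)$ and $\underline R_m(\Phi,E)$ be the
upper and lower limits of $\frac1n\log m\{\varphi_n/n\in E\}$. Put
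\[
h_m(g;f,x)=\liminf_{\vep\to0}\,\limsup_{n\to\infty}-\frac1n\log m(B_n(g;x,\vep)),
\]
and let $h_m(g;f,\nu)$ be the $\nu$-essential supremum of this function. (In
\cite{VZ} the outer limit is assumed to exist.)

\begin{maintheorem}\label{thm:A}
Let $\htop(f)<\infty$, $\Phi\in\cA$, $c\in\R$, and let $g$ be a mistake function.
\begin{enumerate}
\item $\underline R_m(\Phi,(c,\infty))\ge
\sup\{h_\nu(f)-h_m(g;f,\nu):\nu\in\cE_f,\ \cF_*(\nu,\Phi)>c\}$.
\item If $\Psi\in\cV_K^+(g)$, then
\[
\overline R_m(\Phi,[c,\infty))\le
\sup\{-K+h_\nu(f)+\cF_*(\nu,\Psi):\nu\in\cM_f,\ \cF_*(\nu,\Phi)\ge c\}.
\]
This also holds for every sub-additive $\Phi$.
\item If $\Psi\in\cV_K^-(g)$, with associated set $\Upsilon$, then
\[
\underline R_m(\Phi,(c,\infty))\ge\sup\{-K+h_\nu(f)+\cF_*(\nu,\Psi)\},
\]
where $\nu$ ranges over the measures in $\cE_f$ with $\cF_*(\nu,\Phi)>c$ and
$\nu(\Upsilon)=1$.
\item If moreover $f$ has $g$-almost specification on a set $S$ with
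$\Upsilon\subset S\subset\overline\Upsilon$, then {\rm(3)} holds with $\cM_f$ in
place of $\cE_f$.
\end{enumerate}
\end{maintheorem}

If $m$ has full support, then $\overline\Upsilon=M$ and we may take $S=M$, which is
the hypothesis of \cite{VZ}. Item (4) is stated there only for $\Psi\in\cV_K^-$.
In the next theorem $\Phi$ is again the observable and $\Psi$ the potential;
\cite[Theorem B]{VZ} interchanges these letters.

\begin{maintheorem}\label{thm:B}
Let $\htop(f)<\infty$, let $\Psi$ be almost additive with $P=P(f,\Psi)>-\infty$,
and let $m$ be a weak Gibbs measure for $\Psi$ on $\Upsilon$. Suppose that
\begin{itemize}
\item[(a)] $\Phi$ is asymptotically additive, or
\item[(b)] $\Phi$ is sub-additive and $\{\varphi_n/n\}$ is equicontinuous.
\end{itemize}
Put $J(\nu)=-P+h_\nu(f)+\cF_*(\nu,\Psi)$. Then for every $c\in\R$,
\begin{align}
\overline R_m(\Phi,[c,\infty))&\le
 \sup\{J(\nu):\nu\in\cM_f,\ \cF_*(\nu,\Phi)\ge c\},\tag{UB}\\
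\underline R_m(\Phi,(c,\infty))&\ge
 \sup\{J(\nu):\nu\in\cE_f,\ \cF_*(\nu,\Phi)>c,\ \nu(\Upsilon)=1\}.\tag{LB}
\end{align}
Suppose also that $f$ has specification on a set $S\supset\Upsilon$, with
$S\subset\overline\Upsilon$ in case {\rm(a)}. Then {\rm(LB)} holds with $\cM_f$ in
place of $\cE_f$.
\end{maintheorem}

In case (b), \cite{VZ} also assumes a weak Bowen condition and
$\inf_n\varphi_n(x)/n>-\infty$. Neither is needed, and in this case $S=M$ is always
allowed.

The proofs of items (1) and (3) of Theorem~\ref{thm:A}, and of item (4) with
$S=\Upsilon$, do not use the continuity of $f$. These items therefore hold for
every Borel map, piecewise continuous or not.

\section{Examples}\label{s:examples}

The first example shows that the condition $S\subset\overline\Upsilon$ cannot be
dropped from Theorem~\ref{thm:A}(4) or from case (a) of Theorem~\ref{thm:B}.

\begin{example}
Let $f$ be the shift on $M=\{0,1,2\}^{\mathbb N}$, with
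$d(x,y)=2^{-\min\{j\ge0:x_j\ne y_j\}}$. It has specification on $M$. Let $\beta$ be
the uniform Bernoulli measure on $\{1,2\}^{\mathbb N}$, and put
\[
\Upsilon=\{0^\infty\}\cup\{1,2\}^{\mathbb N},\qquad
m=\tfrac12(\delta_{0^\infty}+\beta).
\]
Colour the symbol $0$ white and the symbols $1,2$ black. Let
$k(x)\in\{1,2,\dots,\infty\}$ be the length of the initial run of one colour in
$x$. The function
\[
\psi(x)=-\mathbf 1_{\{x_0\ne0\}}\log2-2\log\bigl(1+1/k(x)\bigr)
\]
is continuous. Let $\Psi=\{S_n\psi\}$.

The pressure of $\Psi$ is the growth rate of
$Z_n=\sum_{|w|=n}\sup_{[w]}e^{S_n\psi}$. Split $w$ into runs, and sum over the
choices of black symbols. The last run then has weight at most $1$, and any other
run of length $k$ has weight $\prod_{i\le k}(1+1/i)^{-2}=(k+1)^{-2}$. Hence
\[
1\le Z_n\le2\sum_{j\ge0}\Bigl(\sum_{k\ge1}(k+1)^{-2}\Bigr)^j<\infty ,
\]
and $P(f,\Psi)=0$. For $x\in\Upsilon$ and $\vep<1$, the ball $B_n(x,\vep)$ is a
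cylinder of length $n+s$, where $s$ depends only on $\vep$. Its measure is
$\frac12e^{S_n\psi(x)}$ or $2^{-s-1}e^{S_n\psi(x)}$. So $m$ is a weak Gibbs measure
for $\Psi$ on $\Upsilon$.

Let $u(x)=0,1,-3$ according as $x_0=0,1,2$, and take $\Phi=\{S_nu\}$ and $c=0$. By
Markov's inequality,
\[
m\{S_nu>0\}\le\int(4/3)^{S_nu}\,d\beta
=\bigl(\tfrac23+\tfrac{27}{128}\bigr)^n<(0.9)^n ,
\]
so $\underline R_m(\Phi,(0,\infty))<0$. For $0<t<1$, however, the measure
$\nu_t=(1-t)\delta_{0^\infty}+t\delta_{1^\infty}$ satisfies $\nu_t(\Upsilon)=1$ and
$\cF_*(\nu_t,\Phi)=t>0$, while $J(\nu_t)=-t\log2\to0$ as $t\to0$. Thus the lower
bound over all invariant measures fails.

It also fails for the restriction of $f$ to $\Upsilon$. There $m$ has full support,
and the condition defining almost specification holds trivially at any single
scale $\vep>\diam M$. So one scale is not enough.
\end{example}

The second example shows that the upper bound needs continuity.

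\begin{example}
On $M=[0,1]$ let $f(x)=x/2$ for $x>0$, and $f(0)=1$. This piecewise continuous map
has zero topological entropy. It has no recurrent point, so $\cM_f=\emptyset$. Take
any $m$, with $\Phi=\Psi=\{0\}$, $K=c=0$ and $C_n=1$. In Theorem~\ref{thm:A}(2) the
left side is $0$ and the right side is $-\infty$.
\end{example}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Proposition~\ref{prop:count}}

Given a finite partition $\cQ$, the \emph{$n$-name} of a sequence $z$ is the word
$(\cQ(z_0),\dots,\cQ(z_{n-1}))$. The two kinds of samples share the following
properties.

\begin{lemma}\label{lem:sample}
Let $X$ be a $\nu$-sample.
\begin{itemize}
\item[(i)] For each bounded Borel function $u$, almost surely
$\frac1n\sum_{j<n}u(X_j)\to\int u\,d\nu$.
\item[(ii)] The Shannon entropy of the $n$-name of $X$ is at least
$n\,h_\nu(f,\cQ)$.
\item[(iii)] Let $\Phi\in\cA$ and $\gamma>0$. If $\vep$ is small enough, depending
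only on $\Phi$ and $\gamma$, then almost surely, for all large $n$,
\[
|\varphi_n(y)/n-\cF_*(\nu,\Phi)|\le\gamma\quad\text{for all }y\in T_n(X,\vep).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In case (S1), item (i) is Birkhoff's theorem. In case (S2) it is the strong law of
large numbers for the variables $S_\ell u(x_i)$, whose mean is $\ell\int u\,d\nu$.

The entropy in (ii) is $H_\nu(\cQ^{(n)})$ in case (S1). In case (S2) it is
$kH_\nu(\cQ^{(\ell)})+H_\nu(\cQ^{(s)})$ by independence, where $n=k\ell+s$,
$0\le s<\ell$, and $\cQ^{(0)}$ is trivial. Now use the infimum in
\eqref{eq:entropy}.

For (iii), take a Lipschitz $u$ satisfying \eqref{eq:approx} with $\gamma/4$, and
let $\vep\operatorname{Lip}(u)\le\gamma/4$. Almost surely, for large $n$ and all
$y\in T_n(X,\vep)$, consecutive terms of the list
\[
\frac{\varphi_n(y)}n,\quad\frac{S_nu(y)}n,\quad\frac1n\sum_{j<n}u(X_j),\quad
\int u\,d\nu,\quad\cF_*(\nu,\Phi)
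\]
differ by at most $\gamma/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Choose $\cQ=\{Q_1,\dots,Q_r\}$ with $b:=h_\nu(f,\cQ)-h>0$. Choose $t\in(0,1)$ and
then $\delta>0$ so small that $t^{-3\delta}(1+rt)\le e^b$. The number of $n$-names
that differ from a given one in at most $3\delta n$ places is at most
\begin{equation}\label{eq:hamming}
\sum_{i\le3\delta n}\binom ni r^i\le t^{-3\delta n}(1+rt)^n\le e^{bn}.
\end{equation}
Take compact sets $F_i\subset Q_i$ whose union $F$ has $\nu(F)>1-\delta$. Take
$\rho>0$ such that points of different $F_i$ are at distance at least $\rho$. We
show that every $\vep\le\delta\rho/2$ has the required property.

Call $z\in M^n$ \emph{good} if at most $\delta n$ of its terms lie outside $F$ and
$m(U_n\cap T_n(z,\vep))\ge e^{an}$. This is a Borel condition, by Fubini's theorem.
By the hypothesis and Lemma~\ref{lem:sample}(i), the probability $p_n$ that
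$(X_0,\dots,X_{n-1})$ is good tends to $1$. Let $W_n$ be the set of $n$-names of
good sequences. Conditioning on whether the $n$-name of $X$ belongs to $W_n$, and
using Lemma~\ref{lem:sample}(ii), we get
\begin{equation}\label{eq:names}
n\,h_\nu(f,\cQ)\le\log2+\log\#W_n+(1-p_n)\,n\log r .
\end{equation}

For each $w\in W_n$ pick a good sequence $z^w$ with name $w$. Suppose that the tubes
$T_n(z^w,\vep)$ and $T_n(z^v,\vep)$ meet. Then
$\sum_{j<n}d(z^w_j,z^v_j)<\delta\rho n$, so $d(z^w_j,z^v_j)\ge\rho$ for fewer than
$\delta n$ indices. At most $2\delta n$ further indices have $z^w_j\notin F$ or
$z^v_j\notin F$. At every other index the names agree. By \eqref{eq:hamming}, no
point lies in more than $e^{bn}$ of the chosen tubes. Therefore
\[
e^{bn}\,m(U_n)\ge\sum_{w\in W_n}m\bigl(U_n\cap T_n(z^w,\vep)\bigr)\ge e^{an}\,\#W_n .
\]
With \eqref{eq:names}, this gives
$\liminf_n\frac1n\log m(U_n)\ge a+h_\nu(f,\cQ)-b=a+h$.
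\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\subsubsection*{Lower bounds}

Let $\nu$ be a measure in the supremum under consideration, and let
$U_n=\{\varphi_n>cn\}$. Fix $h<h_\nu(f)$ and $0<\gamma<\cF_*(\nu,\Phi)-c$. Fix
$\vep$ small enough for Proposition~\ref{prop:count} and for
Lemma~\ref{lem:sample}(iii) applied to $\Phi$. For items (3) and (4), take $\vep$
also small enough for Lemma~\ref{lem:sample}(iii) applied to $\Psi$, and smaller
than $\vep_0$.

For every $\nu$-sample $X$, almost surely $T_n(X,\vep)\subset U_n$ for all large
$n$. Hence $\underline R_m(\Phi,(c,\infty))\ge a+h$ as soon as some $\nu$-sample
satisfies
\begin{equation}\label{eq:goal}
\text{almost surely,}\quad m(T_n(X,\vep))\ge e^{an}\quad\text{for all large }n .
\end{equation}
In each case we verify \eqref{eq:goal}. The result then follows by letting
$\gamma\to0$ and $h\to h_\nu(f)$.

\begin{proof}[Proof of {\rm(1)}]
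We may assume $h_m(g;f,\nu)<\infty$. Take the sample (S1) and
$a=-h_m(g;f,\nu)-\gamma$. For $\nu$-almost every $x_0$ there is $\vep'<\vep/2$ such
that $m(B_n(g;x_0,\vep'))\ge e^{an}$ for large $n$. By \eqref{eq:balltube}, this
ball lies in $T_n(X,\vep)$ for large $n$.
\end{proof}

\begin{proof}[Proof of {\rm(3)} and {\rm(4)}]
We first find a sample such that, almost surely, $T_n(X,\vep/2)$ meets $\Upsilon$
for all large $n$. For (3) take (S1), whose tubes contain $x_0\in\Upsilon$.

For (4) take (S2), with $\ell\ge N(g,\vep/8)$ so large that \eqref{eq:balltube}
holds for length $\ell$ and radius $\vep/8$. Almost surely all $x_i$ lie in
$\Upsilon\subset S$. Given $n\ge\ell$, let $k=\lceil n/\ell\rceil$. Almost
specification gives $y\in S$ with $f^{i\ell}y\in B_\ell(g;x_i,\vep/8)$ for
$0\le i<k$. Then
\[
\sum_{j<n}d(f^jy,X_j)<k\ell\,\vep/4\le n\vep/2 .
\]
So the open set $T_n(X,\vep/2)$ meets $S\subset\overline\Upsilon$, and hence it
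meets $\Upsilon$.

In both cases, pick $y\in\Upsilon\cap T_n(X,\vep/2)$. For large $n$,
\eqref{eq:balltube} and the triangle inequality give
$B_n(g;y,\vep/4)\subset T_n(X,\vep)$. Since $\Psi\in\cV_K^-(g)$,
Lemma~\ref{lem:sample}(iii) shows that almost surely, for large $n$,
\[
m(T_n(X,\vep))\ge C_ne^{-nK+\psi_n(y)}\ge e^{n(-K+\cF_*(\nu,\Psi)-2\gamma)} .
\]
This is \eqref{eq:goal} with $a=-K+\cF_*(\nu,\Psi)-2\gamma$.
\end{proof}

\subsubsection*{Upper bound}

The following inequality applies both to $a_n(\sigma)=H_\sigma(\cQ^{(n)})$ and to
$a_n(\sigma)=\int\varphi_n\,d\sigma$ with $\Phi$ sub-additive.

\begin{lemma}\label{lem:average}
Let $a_1,a_2,\dots$ be bounded concave functions on the Borel probabilities of $M$,
with $a_{n+k}(\sigma)\le a_n(\sigma)+a_k(f^n_*\sigma)$. Put
$A_q=\max_{s\le q}\sup|a_s|$. Then for $n\ge q$,
\[
\frac{a_n(\sigma)}n\le\frac1q\,a_q\Bigl(\frac1n\sum_{j<n}f^j_*\sigma\Bigr)
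+\frac{3A_q}n .
\]
\end{lemma}

\begin{proof}
Fix $0\le i<q$, and cut $\{0,\dots,n-1\}$ before each $j\equiv i\pmod q$. An initial
piece of length $i$ contributes at most $A_q$. Replacing the last piece by one of
length $q$ costs at most $2A_q$. Thus
\[
a_n(\sigma)\le3A_q+\sum_{0\le j<n,\ j\equiv i}a_q(f^j_*\sigma).
\]
Sum over $i$, use the concavity of $a_q$, and divide by $nq$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $U_n=\{\varphi_n\ge cn\}$. We may assume that
$R:=\overline R_m(\Phi,[c,\infty))>-\infty$. We work along a subsequence on which
$m(U_n)>0$, $\frac1n\log m(U_n)\to R$, and
\[
\mu_n:=\frac1n\sum_{j<n}f^j_*\sigma_n\longrightarrow\nu\quad\text{weakly},
\qquad\text{where }\sigma_n=m(\,\cdot\mid U_n).
\]
Since $f$ is continuous and $f_*\mu_n-\mu_n\to0$, the measure $\nu$ is invariant.
Since $\frac1n\int S_nu\,d\sigma_n=\int u\,d\mu_n$, equations \eqref{eq:approx} and
\eqref{eq:approxF} give
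\begin{equation}\label{eq:limitF}
\frac1n\int\psi_n\,d\sigma_n\longrightarrow\cF_*(\nu,\Psi).
\end{equation}
If $\Phi\in\cA$, the same holds for $\Phi$, and so $\cF_*(\nu,\Phi)\ge c$. If $\Phi$
is sub-additive, Lemma~\ref{lem:average} gives $\frac1q\int\varphi_q\,d\nu\ge c$
for every $q$, and again $\cF_*(\nu,\Phi)\ge c$.

Fix $0<\vep<\vep_0$ and a finite partition $\cQ$ whose atoms have diameter less than
$\vep$ and $\nu$-null boundary \cite[Lemma 8.5]{Wa82}. Then
$\cQ^{(n)}(x)\subset B_n(g;x,\vep)$. Hence, for $x\in\Upsilon$,
\[
m(U_n)\,\sigma_n(\cQ^{(n)}(x))\le m(\cQ^{(n)}(x))\le C_ne^{-nK+\psi_n(x)} .
\]
Take logarithms and integrate with respect to $\sigma_n$:
\[
\log m(U_n)\le\log C_n-nK+\int\psi_n\,d\sigma_n+H_{\sigma_n}(\cQ^{(n)}).
\]
The atoms of $\cQ^{(q)}$ also have $\nu$-null boundary, so
$H_{\mu_n}(\cQ^{(q)})\to H_\nu(\cQ^{(q)})$. By Lemma~\ref{lem:average} and
\eqref{eq:limitF},
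\[
R\le-K+\cF_*(\nu,\Psi)+\tfrac1qH_\nu(\cQ^{(q)})\quad\text{for every }q .
\]
Letting $q\to\infty$ gives $R\le-K+\cF_*(\nu,\Psi)+h_\nu(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We first check the known fact \cite{FH10} that $\Psi\in\cA$. Both sequences
$\{C\pm\psi_n\}$ are sub-additive, so Lemma~\ref{lem:average} with
$\sigma=\delta_x$ gives
$\limsup_n\frac1n\|\psi_n-S_n(\psi_q/q)\|\le C/q$ for every $q$. Thus
$\Psi\in\cV_P^+\cap\cV_P^-$, and (UB) follows from Theorem~\ref{thm:A}(2) in both
cases.

\medskip\noindent\textbf{Case (a).}
The lower bounds are items (3) and (4) of Theorem~\ref{thm:A}, since specification
on $S$ implies $g$-almost specification on $S$ for some $g$.

\medskip\noindent\textbf{Case (b).}
Let $\nu\in\cM_f$ satisfy $\nu(\Upsilon)=1$ and $\lambda:=\cF_*(\nu,\Phi)>c$, and
let $U_n=\{\varphi_n>cn\}$. Fix $0<\gamma<(\lambda-c)/2$ and $h<h_\nu(f)$. Take
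$\vep<\vep_0$ small enough for Proposition~\ref{prop:count} and such that
\begin{equation}\label{eq:equi}
d(x,y)\le\vep\ \Longrightarrow\ |\varphi_n(x)-\varphi_n(y)|\le\gamma n
\quad\text{for all }n .
\end{equation}

Suppose that $\nu$ is ergodic, and let $X$ be the sample (S1). By Kingman's theorem
and \eqref{eq:equi}, almost surely $B_n(x_0,\vep)\subset U_n\cap T_n(X,\vep)$ for
large $n$. By the weak Gibbs property and Lemma~\ref{lem:sample}(iii), almost surely
this ball has measure at least $e^{n(-P+\cF_*(\nu,\Psi)-2\gamma)}$ for large $n$.
Apply Proposition~\ref{prop:count}, and let $\gamma\to0$ and $h\to h_\nu(f)$. This
proves (LB).

Finally, suppose that $f$ has specification on $S\supset\Upsilon$, with $\nu$ not
necessarily ergodic. We show that $U_n$ has full measure for large $n$. Put
$p=N(\vep)+1$. Since $\int\varphi_{n+p}\,d\nu\ge(n+p)\lambda$, some $x\in\Upsilon$
has $\varphi_{n+p}(x)\ge(n+p)\lambda$. For any $y\in\Upsilon$, specification gives
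$z$ with $d(z,x)\le\vep$ and $d(f^pz,y)\le\vep$. By \eqref{eq:equi} and
sub-additivity,
\[
(n+p)(\lambda-\gamma)\le\varphi_{n+p}(z)\le\|\varphi_p\|+\varphi_n(f^pz)
\le\|\varphi_p\|+\varphi_n(y)+\gamma n .
\]
As $\lambda-2\gamma>c$, this gives $\Upsilon\subset U_n$ for all large $n$. Hence
$\underline R_m(\Phi,(c,\infty))=0$, while $J(\nu)\le0$ by \eqref{eq:vp}. This
completes the proof of Theorem~\ref{thm:B}. \qed

\end{document}
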